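\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{condition}{Condition}
\newtheorem{example}{Example}
\newcommand{\T}{^{\mathrm T}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\E}{\mathrm E}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}

\title{Bootstrap Validity for Joint Mediation Effects:\\ A Threshold at Three Mediators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A joint mediation test asks whether an exposure acts on an outcome through a set of $q$ intermediate variables. Its null hypothesis has a singular point, near which the bootstrap is inconsistent. Inconsistent bootstrap likelihood ratio tests are known to be anticonservative for convex cones, but their validity for nonconvex hypotheses, including this one, has remained open. We settle the question for joint mediation. In the normal experiment, the parametric bootstrap likelihood ratio test controls type I error over the whole null hypothesis if and only if $q\ge3$. This holds at every nominal level. For $q\ge 3$ the bootstrap test is also strictly more powerful than the chi-squared test, and an explicit conditional test improves on it further. For $q\le2$ it exceeds every nominal level, as it does for any nontrivial finite union of linear subspaces. The threshold carries over to the asymptotic size in linear structural equation models with unknown variances and non-normal errors.
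\end{abstract}

\noindent\emph{Some key words}: Composite null hypothesis; conditional test; multiple mediators; parametric bootstrap; singular hypothesis; Stein phenomenon.

\section{Introduction}\label{sec:intro}

Studies of mechanism often record several variables that may transmit the effect of an exposure to an outcome. In a linear structural equation model (SEM) with $q$ such mediators, the transmitted effect is an inner product $\alpha\T\beta$ of two vectors of path coefficients \citep{vv2014}. Tests of this effect are commonly calibrated by resampling \citep{ph2008}.

The usual justification for resampling does not apply here. The null set $\alpha\T\beta=0$ is a cone, and the likelihood ratio (LR) statistic has one limiting distribution at its vertex and another elsewhere \citep{drton2009,hs2023}. At such points the bootstrap is inconsistent \citep{beran1997,andrews2000}. Inconsistency alone, however, does not tell us whether a test rejects too often. \citet{dw2011} took up that question for the bootstrap LR test. They proved that it is anticonservative for convex cones, and found numerically that in other planar examples its rejection probability can fall on either side of the nominal level. Later work on mediation has mostly replaced the procedure. \citet{hsx2024} added a pretest to the bootstrap, and \citet{bn2026} developed minimum distance inference near points of degeneracy. For one mediator, \citet{mc2021} and \citet{hvv2024} enlarged the rejection region of the LR test while preserving its level. For the joint effect of several mediators, we know of no proof that the bootstrap LR test is valid, nor of any test of guaranteed level that uniformly improves on the chi-squared LR test.

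Three obstacles stand in the way of such a proof. First, examining the vertex is not enough, because size is a supremum over an unbounded cone. Second, there is almost no slack. At distance of order $\rho$ from the vertex, the rejection probability is within $O(\rho^{-4})$ of the nominal level, so neither a crude bound nor a finite grid of simulations can decide the matter. Third, the bootstrap critical value is an implicitly defined quantile, and it depends on the same data as the statistic.

We show that the answer is determined by the number of mediators. The test is valid at all levels when $q\ge3$, and at no level when $q\le2$. The positive result comes from placing an explicit distribution between two others: it dominates the conditional null distribution of the statistic given the fitted nuisance parameter, and it is dominated by the bootstrap distribution. We also prove that the bootstrap LR test fails for every nontrivial finite union of subspaces, which gives a nonconvex counterpart of the theorem of \citet{dw2011}.

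Some of our tools come from elsewhere. Conditioning on an estimated nuisance parameter, and taking critical values from the limit of the conditional law, is an idea of \citet{gkm2019} for instrumental variables; they established size with the help of numerical integration. Our comparison with the bootstrap uses integration by parts in the manner of \citet{stein1981}, and bounds a ratio of Bessel functions through its Riccati equation, as in \citet{segura2011}.

Section~\ref{sec:effect} sets out the model and reduces it to a normal experiment. Section~\ref{sec:boot} states the results and their application to regression data, and Section~\ref{sec:end} discusses their scope. The appendices contain all proofs.

\section{Joint Mediation Effect}\label{sec:effect}

\subsection{Model and Hypothesis}

For $i=1,\dots,n$, let $X_i$ be an exposure, $M_i\in\mathbb R^q$ a vector of mediators, $Y_i$ an outcome and $C_i$ a vector of confounders. The linear SEM is
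\begin{equation}\label{eq:sem}
M_i=\alpha X_i+\Xi C_i+e_i,\qquad Y_i=\beta\T M_i+\xi_0X_i+\xi_1\T C_i+\varepsilon_i .
\end{equation}
In the absence of unmeasured confounding, $\alpha\T\beta$ is the natural indirect effect of a unit change in exposure. We test
\begin{equation}\label{eq:null}
H_0\colon\alpha\T\beta=0\quad\text{versus}\quad H_1\colon\alpha\T\beta\ne0 .
\end{equation}

\begin{condition}\label{cond}
(i) The design with rows $(X_i,C_i\T)$ is nonrandom, has a fixed number of columns and full column rank, and its largest leverage tends to zero. (ii) The pairs $(e_i,\varepsilon_i)$ are independent and identically distributed with mean zero, $e_i$ is independent of $\varepsilon_i$, $\mathrm{var}(e_i)=\Sigma$ is positive definite, and $\mathrm{var}(\varepsilon_i)=\sigma^2>0$. (iii) For a fixed constant $c_0\ge q(q+2)+3$, we have $\E\|\Sigma^{-1/2}e_i\|^4+\E(\varepsilon_i/\sigma)^4\le c_0$.
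\end{condition}

The lower bound on $c_0$ ensures that normal errors are allowed. The path coefficients and the correlations among the mediators are unrestricted.

\subsection{Reduction to a Normal Experiment}

Let $\hat\alpha$ and $\hat\beta$ be the least squares estimates, and let $\hat\Sigma$ and $\hat\sigma^2$ be the residual variances with divisor $n$. Write $\tilde X\in\mathbb R^n$ for the residual of the exposure on the confounders, and put
\begin{equation}\label{eq:Zn}
Z_{1n}=\|\tilde X\|\,\hat\Sigma^{-1/2}\hat\alpha,\qquad Z_{2n}=n^{1/2}\hat\Sigma^{1/2}\hat\beta/\hat\sigma .
\end{equation}
The two matrices that standardize these estimates are inverse to each other, so standardization preserves orthogonality. Whatever $\Sigma$ may be, the problem therefore reduces to
\begin{equation}\label{eq:exp}
Z=(Z_1,Z_2)\sim\N_{2q}(\theta,I),\qquad H_0\colon\theta\in\Theta_0=\{(\theta_1,\theta_2)\in\mathbb R^q\times\mathbb R^q:\theta_1\T\theta_2=0\}.
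\end{equation}Theorem~\ref{thm:reg} below makes this reduction precise. In \eqref{eq:exp}, the LR statistic $T$ is the squared distance from $Z$ to $\Theta_0$, and the restricted maximum likelihood estimate $\hat\theta$ is the nearest point. Define $U=(Z_1+Z_2)/\sqrt2$, $V=(Z_1-Z_2)/\sqrt2$ and
\[
R=\tfrac12(\|U\|+\|V\|),\qquad S=\tfrac12\bigl|\,\|U\|-\|V\|\,\bigr| .
\]

\begin{proposition}\label{prop}
We have $T=2S^2$ and $\|\hat\theta\|/\sqrt2=R$. Under $H_0$, the distribution of $(R,S)$ depends only on $\rho=\|\theta\|/\sqrt2$. The function $H(\rho,s)=\pr_\rho(S>s)$ extends continuously to $[0,\infty]\times[0,\infty)$, with $H(\infty,s)=\pr(\chi^2_1>2s^2)$.
\end{proposition}

Thus $\rho$ is the only nuisance parameter. The singular point is $\rho=0$, and standard asymptotics correspond to $\rho=\infty$.

\section{Bootstrap Likelihood Ratio Test}\label{sec:boot}

\subsection{Formulation}

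The parametric bootstrap draws $Z^*\sim\N(\hat\theta,I)$, recomputes the LR statistic as $T^*$, and reports $p_B=\pr^*(T^*>T)$. Proposition~\ref{prop} shows that $p_B$ and the chi-squared $p$-value $p_\chi$ are
\[
p_B=H(R,S),\qquad p_\chi=H(\infty,S).
\]
At nominal level $\omega\in(0,1)$ we reject when $p_B\le\omega$. The size of the test is $\sup_{\rho\ge0}\pr_\rho(p_B\le\omega)$, and we call the test valid if its size is at most $\omega$.

We also use a third $p$-value. With $\kappa=(q-1)/2$, let
\begin{equation}\label{eq:K}
K(r,s)=\frac{\int_s^r(r^2-t^2)^\kappa e^{-t^2}\dd t}{\int_0^r(r^2-t^2)^\kappa e^{-t^2}\dd t}\qquad(0\le s\le r),
\end{equation}
set $K(r,s)=0$ for $s>r$, and define $p_C=K(R,S)$.

\subsection{Three or more mediators}

\begin{theorem}\label{thm:valid}
Let $q\ge3$. For all $r>0$ and $s>0$,
\begin{equation}\label{eq:sandwich}
\sup_{\rho\ge0}\pr_\rho(S>s\mid R=r)=K(r,s)\le H(r,s)<H(\infty,s).
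\end{equation}
Consequently $p_C\le p_B<p_\chi$ almost surely, and for every $\rho\ge0$ and $\omega\in(0,1)$,
\[
\pr_\rho(p_B\le\omega\mid R)\le\pr_\rho(p_C\le\omega\mid R)\le\omega .
\]
Both tests have size exactly $\omega$, and both are strictly more powerful than the chi-squared test at every alternative.
\end{theorem}

Theorem~\ref{thm:valid} is an exact statement about \eqref{eq:exp}, and neither test involves a pretest or a tuning parameter. Validity even holds conditionally on the fitted nuisance parameter. By the equality in \eqref{eq:sandwich}, $p_C$ is the smallest $p$-value that decreases in $S$ and is conditionally valid given $R$.

\begin{example}
Let $q\to\infty$ with $\rho^2/q\to\lambda$. The delta method gives $T\to(1+2\lambda)(2+2\lambda)^{-1}\chi^2_1$ in distribution, while $R^2/q\to1+\lambda$ in probability. At the singular point, therefore, $T$ behaves like $\chi^2_1/2$. The bootstrap compares it with $3\chi_1^2/4$, and \eqref{eq:K} compares it with $2\chi^2_1/3$. For $\omega=0.05$, the limiting rejection probabilities of $p_\chi$, $p_B$ and $p_C$ are $0.006$, $0.016$ and $0.024$. The bootstrap is inconsistent, but its error is in the safe direction.
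\end{example}

\subsection{One or two mediators}

The threshold appears in the behaviour far from the singularity. Let $\phi$ be the standard normal density and $z$ the upper $\omega/2$ normal quantile.

\begin{theorem}\label{thm:expand}
Let $q\ge2$ and $\omega\in(0,1)$. As $\rho\to\infty$,
\begin{align*}
\pr_\rho(p_\chi\le\omega)&=\omega-\tfrac12(q-1)\,z\phi(z)\,\rho^{-2}+O(\rho^{-4}),\\
\pr_\rho(p_B\le\omega)&=\omega-\tfrac14(q-1)(2q-5)\,z\phi(z)\,\rho^{-4}+o(\rho^{-4}).
\end{align*}
\end{theorem}

The bootstrap removes the leading error, as the theory of prepivoting suggests \citep{beran1988}. The error that remains is positive for $q=2$ and negative for $q\ge3$. One can read this as a Stein phenomenon \citep{stein1956}: the bootstrap replaces $\rho^{-2}$ by $R^{-2}$, and $\|x\|^{-2}$ is superharmonic only from dimension four onwards. The cone $\Theta_0$ has dimension $2q-1$.

When $q=1$, $\Theta_0$ is the union of two lines. This case is covered by a general result.

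\begin{theorem}\label{thm:union}
Let $Z\sim\N_d(\theta,I)$, and let the null hypothesis be the union of linear subspaces $L_1,\dots,L_m$, where $m\ge2$ and no subspace contains another. For every $\omega\in(0,1)$, there is a null value of $\theta$ at which the parametric bootstrap LR test rejects with probability greater than $\omega$.
\end{theorem}

Theorem~\ref{thm:union} also covers the hypothesis that a chain of mediators has a missing link, and the hypothesis that $\alpha_j\beta_j=0$ for every $j$. A known nonidentity covariance is handled by a linear change of coordinates. Together, the three theorems give the classification.

\begin{corollary}\label{cor}
For each $\omega\in(0,1)$, the parametric bootstrap LR test in \eqref{eq:exp} is valid at level $\omega$ if and only if $q\ge3$.
\end{corollary}

\subsection{Implementation with regression data}

Compute $(R_n,S_n)$ from \eqref{eq:Zn}. Then $2S_n^2$ is the normal LR statistic for \eqref{eq:null}, with the error variances held at their unrestricted estimates. It can be calibrated in two ways. The first is to report $p_n=H(R_n,S_n)$. The second is to simulate whole data sets from \eqref{eq:sem}, with normal errors of variances $\hat\Sigma$ and $\hat\sigma^2$. The path coefficients for this simulation are obtained by projecting $(Z_{1n},Z_{2n})$ on $\Theta_0$ and inverting \eqref{eq:Zn}. Let $p_n^*$ be the resulting bootstrap $p$-value for $S_n$.

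\begin{theorem}\label{thm:reg}
Let $\mathcal P_n$ be the class of all models that satisfy Condition~\ref{cond} and $H_0$, for a given sequence of designs. For every $q\ge1$ and $\omega\in(0,1)$,
\[
\lim_{n\to\infty}\sup_{P\in\mathcal P_n}P(p_n\le\omega)=\lim_{n\to\infty}\sup_{P\in\mathcal P_n}P(p^*_n\le\omega)=\sup_{\rho\ge0}\pr_\rho(p_B\le\omega).
\]
This limit equals $\omega$ if $q\ge3$ and exceeds $\omega$ if $q\le2$. For $q\ge3$, the test based on $K(R_n,S_n)$ also has asymptotic size $\omega$.
\end{theorem}

In practice only $B$ bootstrap samples are drawn, and the number with $T^*>T$ is binomial with success probability $p_B$. For $q\ge3$, Theorem~\ref{thm:valid} makes this count stochastically no smaller than a uniform variable on $\{0,\dots,B\}$. The usual Monte Carlo $p$-value, one plus the count divided by $B+1$, is therefore valid in \eqref{eq:exp} for every $B$.

\section{Concluding Remarks}\label{sec:end}

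We have determined when the parametric bootstrap LR test of no joint mediation controls its type I error. With three or more mediators it does so at every level, despite being inconsistent, and it improves uniformly on the chi-squared test. The conditional $p$-value improves on both and needs only one-dimensional integration. With one or two mediators the bootstrap test is never valid, although our proofs show only that the excess is positive, not that it is large.

The results concern the bootstrap under the restricted fit and do not cover percentile intervals. They also use homoscedasticity, which is what makes the two standardizations in \eqref{eq:Zn} inverse to each other. Two extensions seem worth pursuing. One is to sandwich covariance estimates. The other is to hypotheses on the rank of a matrix, whose null sets are also curved cones and may have a similar threshold.

\appendix

\section{Preliminaries}

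\begin{proof}[Proof of Proposition~\ref{prop}]
The map $Z\mapsto(U,V)$ is orthogonal, and $\|\E U\|^2-\|\E V\|^2=2\theta_1\T\theta_2$. Hence $H_0$ says that $\|\E U\|=\|\E V\|=\rho$. For given $\rho$, the smallest squared distance from $(U,V)$ to such a mean is $(\|U\|-\rho)^2+(\|V\|-\rho)^2$. This is minimized at $\rho=R$, with value $2S^2$. Under $H_0$, $\|U\|$ and $\|V\|$ are independent noncentral chi variables whose common law depends continuously on $\rho$, and $\|U\|-\rho\to\N(0,1)$ in distribution as $\rho\to\infty$. All the resulting laws of $S$ are continuous, which gives the last claim.
\end{proof}

For $q\ge2$, define
\[
\Psi(y)=\int_{-1}^1e^{yt}(1-t^2)^{\kappa-1}\dd t,\qquad w(y)=y^\kappa e^{-y}\Psi(y),\qquad \ell=w'/w .
\]
The density of $\|U\|$ at $x$ is proportional to $x^{2\kappa}e^{-x^2/2}\Psi(\rho x)$. For $\rho>0$, the density of $(R,S)$ on $0<s<r$ is therefore proportional to $e^{-s^2}g(r,s)$, where
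\begin{equation}\label{eq:g}
g(r,s)=e^{-(r-\rho)^2}(r^2-s^2)^\kappa\,w\{\rho(r+s)\}\,w\{\rho(r-s)\}.
\end{equation}
For $\rho=0$ the same holds with $g(r,s)=e^{-r^2}(r^2-s^2)^{2\kappa}$.

The function $w(y)$ is a constant multiple of $y^{1/2}e^{-y}I_{\kappa-1/2}(y)$, where $I_\nu$ is the modified Bessel function. Put $b=\kappa(\kappa-1)$. The standard large-argument expansion \citep[equation 10.40.1]{nist} gives, for constants $c_1$ and $c_2$,
\begin{equation}\label{eq:wexp}
\log w(y)=c_1-b/(2y)+c_2y^{-2}+O(y^{-3})\qquad(y\to\infty).
\end{equation}
From $\Psi''+2\kappa\Psi'/y=\Psi$ we obtain
\begin{equation}\label{eq:ric}
\ell'=b/y^2-2\ell-\ell^2,\qquad \ell''=-2b/y^3-2(1+\ell)\ell' .
\end{equation}
Moreover, $\ell=\kappa/y-1+(\log\Psi)'$, and $\log\Psi$ is a cumulant generating function. Hence $\ell\to\infty$ and $\ell'\to-\infty$ as $y\downarrow0$, and
\begin{equation}\label{eq:cgf}
y^2\ell'(y)>-\kappa .
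\end{equation}
Let $\eta(y)=\ell(y)+(\kappa-1)/y$. The log-concavity in part (i) of the next lemma is known \citep{bpv2011}; we include its short proof.

\begin{lemma}\label{lem:bessel}
(i) If $q\ge3$, then $\ell>0$ and $\ell'<0$. (ii) If $q\ge4$ and $0<y_2<y_1$, then
\[
\ell(y_2)-\ell(y_1)\le\kappa\,(1/y_2-1/y_1)\{\eta(y_1)+\eta(y_2)\}.
\]
\end{lemma}

\begin{proof}
(i) For $q=3$, $w(y)=1-e^{-2y}$ and the claims are immediate. For $q>3$ we have $b>0$. By \eqref{eq:ric}, a first zero of $\ell$ would have $\ell'>0$, and a first zero of $\ell'$ would have $\ell''<0$. Both contradict the signs near $y=0$.

(ii) We first show that $N=2\kappa\eta+y^2\ell'$ is positive. By \eqref{eq:cgf}, $N>0$ wherever $\eta\ge1/2$, and in particular near zero. Suppose that $N$ has a first zero $y$. Then $\eta(y)<1/2$ and $N'(y)\le0$. Put $t=y\ell(y)>0$, so that $y\eta=\kappa-1+t$. By \eqref{eq:ric}, the equation $N(y)=0$ reads
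\begin{equation}\label{eq:zero}
2\kappa\eta=t^2+2yt-b .
\end{equation}
Differentiate $N$, substitute \eqref{eq:ric} and $\ell'=-2\kappa\eta/y^2$, and then use \eqref{eq:zero}:
\begin{align*}
\frac{y^2N'(y)}{2\kappa}&=2\eta\,(y^2+yt-y-\kappa)-(\kappa-1)(1+y)\\
&=(\kappa-1)(y+2t+\kappa-3)+t^2-2t .
\end{align*}
If $\kappa\ge2$, then $\eta<1/2$ gives $y>2$, and the last expression is at least $y-1+t^2>0$.

If $\kappa=3/2$, the expression equals $(y-2)/2+(t-1/2)^2$, so it suffices to show that $y>2$. Suppose that $y\le2$. Then $\eta<1/2$ gives $t<1/2$. On the other hand, \eqref{eq:zero} gives
\[
t^2+4t\ge t^2+2yt=\tfrac34+3(\tfrac12+t)/y\ge\tfrac32+\tfrac32t,
\]
which forces $t\ge1/2$. In both cases, therefore, $N'(y)>0$, a contradiction.

Now regard $\tilde\eta=\eta+(\kappa-1)/(2\kappa)$ as a function of $1/y$. Its derivative is $\kappa-1-y^2\ell'$, which is less than $2\kappa\tilde\eta$ because $N>0$. With $h=1/y_2-1/y_1$, we get $\tilde\eta(y_2)\le e^{2\kappa h}\tilde\eta(y_1)$, and hence
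\[
\frac{\tilde\eta(y_2)-\tilde\eta(y_1)}{\tilde\eta(y_2)+\tilde\eta(y_1)}\le\tanh(\kappa h)\le\kappa h .
\]
Clearing the denominator and cancelling $(\kappa-1)h$ proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:valid}}

For $\rho>0$ let $u(s)=\int_s^\infty g(r,s)\dd r$, so that the density of $S$ is proportional to $e^{-s^2}u(s)$. The comparison with the bootstrap rests on the following lemma.

\begin{lemma}\label{lem:key}
If $q\ge3$ and $\rho>0$, then $u(s)/(\rho^2-s^2)^\kappa$ is nondecreasing on $(0,\rho)$.
\end{lemma}

\begin{proof}[Proof for $q\ge4$]
Fix $s\in(0,\rho)$. Write $D=r^2-s^2$, $D_\rho=\rho^2-s^2$, $y_1=\rho(r+s)$ and $y_2=\rho(r-s)$, and let $\ell_j=\ell(y_j)$ and $\eta_j=\eta(y_j)$. Let $\E_s$ denote integration in $r$ against the density $g(r,s)/u(s)$. The function $g$ vanishes like $(r-s)^{2\kappa}$ at $r=s$ and has Gaussian decay, so no boundary terms arise below.

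Since $1/y_2-1/y_1=2s/(\rho D)$, Lemma~\ref{lem:bessel} gives
\begin{equation}\label{eq:uprime}
-\frac{u'(s)}{u(s)}=\E_s\Bigl\{\frac{2\kappa s}D+\rho(\ell_2-\ell_1)\Bigr\}
\le2\kappa s\,\E_s\Bigl(\frac{1+\eta_1+\eta_2}{D}\Bigr).
\end{equation}
Next, $\partial_r\log(g/D)=2(\rho-r)+\rho(\eta_1+\eta_2)$. Integrating $\partial_r(g/D)$ over $(s,\infty)$ yields
\[
\rho\,\E_s\{(\eta_1+\eta_2)/D\}=2\,\E_s\{(r-\rho)/D\}.
\]
Because $\eta_j>0$ and $\rho^2/D_\rho\ge1$, the last expectation in \eqref{eq:uprime} is at most
\[
\E_s\Bigl\{\frac1D+\frac{\rho^2}{D_\rho}\,\frac{\eta_1+\eta_2}D\Bigr\}
=\E_s\Bigl\{\frac{D_\rho+2\rho(r-\rho)}{D_\rho D}\Bigr\}
=\E_s\Bigl\{\frac{D-(r-\rho)^2}{D_\rho D}\Bigr\}\le\frac1{D_\rho}.
\]
Thus $-u'/u\le2\kappa s/D_\rho$, as required.
\end{proof}

\begin{proof}[Proof for $q=3$]
Put $\tau=\rho^2$, $v=s^2$ and $F(v)=\cosh(2\rho v^{1/2})$. In this proof, $u$ is regarded as a function of $v$ and primes denote derivatives in $v$. Since $w(y)=1-e^{-2y}$, we have, up to a positive constant,
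\[
u=\int_s^\infty(r^2-v)\{F(r^2)-F(v)\}e^{-r^2}\dd r .
\]
We must show that $\Lambda=u+(\tau-v)u'$ is nonnegative on $[0,\tau]$. Let $A_j=\int_s^\infty(r^2-v)^je^{-r^2}\dd r$. Differentiation gives
\begin{align}
\Lambda&=\int_s^\infty(r^2-\tau)\{F(r^2)-F(v)\}e^{-r^2}\dd r-(\tau-v)F'A_1,\label{eq:Lam}\\
\Lambda'&=(\tau-v)(2F'A_0-F''A_1).\label{eq:Lamprime}
\end{align}

\emph{Step 1: the endpoints.} Clearly $\Lambda(\tau)=u(\tau)>0$. Evaluating the Gaussian integrals at $v=0$ gives
\[
4\pi^{-1/2}\Lambda(0)=e^\tau-1+2\tau-2\tau^2\ge\tau\bigl(3-\tfrac32\tau+\tfrac16\tau^2+\tfrac1{24}\tau^3\bigr)\ge\tfrac56\tau,
\]
where we used $\tau^2\ge6\tau-9$ and $\tau^3\ge12\tau-16$. It remains to prove that $\Lambda\ge0$ at each interior critical point. Fix one, and write $m_j=A_j/A_0$, $m=m_1$ and $\gamma_j=F^{(j)}(v)/F^{(j-1)}(v)$. By \eqref{eq:Lamprime}, $\gamma_2=2/m$.

\emph{Step 2: the ratios $\gamma_j$.} Repeated differentiation of $vF''+F'/2=\tau F$ gives
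\begin{equation}\label{eq:gam}
\tau=\gamma_j\,(v\gamma_{j+1}+j-\tfrac12)\qquad(j\ge1).
\end{equation}
The product formula for $\cosh$ exhibits $F$ as a locally uniform limit of polynomials with only negative zeros. The derivatives of these polynomials have the same property, so every derivative of $F$ is log-concave on $[0,\infty)$. Hence $\gamma_{j+1}\le\gamma_j$. Comparing consecutive cases of \eqref{eq:gam} now gives $\gamma_{j+1}/\gamma_j\ge(2j-1)/(2j+1)$, and so
\begin{equation}\label{eq:gamlow}
\gamma_j\ge\frac{6}{(2j-1)m}\qquad(j\ge2).
\end{equation}

\emph{Step 3: the moments $m_j$.} We have $m_j=\E W^j$, where $W>0$ has density proportional to $e^{-x}(x+v)^{-1/2}$. Integration by parts gives
\[
m_{j+1}=(j+1)m_j-\tfrac12\E\{W^{j+1}/(W+v)\}\qquad(j\ge0).
\]
Thus $1/2\le m\le1$. For $j=0$, Jensen's inequality gives $1-m\le m/\{2(m+v)\}$. Also, $W$ is a mixture of exponential variables, so Jensen's inequality applies to their means. We obtain
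\begin{equation}\label{eq:mom}
m_{j+1}\ge(j+\tfrac12)m_j,\qquad v(1-m)\le m(m-\tfrac12),\qquad m_j\ge j!\,m^j .
\end{equation}

\emph{Step 4: the value at the critical point.} Direct differentiation verifies that
\[
\int_s^\infty(r^2-\tau-\tfrac12)F(r^2)e^{-r^2}\dd r=\tfrac12se^{-v}(F+F'),\qquad \tfrac12se^{-v}=A_1+(v-\tfrac12)A_0 .
\]
Insert these identities in \eqref{eq:Lam} and expand $F(r^2)$ about $v$. The result is
\[
\frac{\Lambda}{F'A_0}=\frac J2+m+v-\frac12+\frac\tau{\gamma_1}-(\tau-v)m,\qquad
J=\sum_{j\ge1}J_j,\quad J_j=\gamma_2\cdots\gamma_j\,\frac{m_j}{j!},
\]
where $J_1=m$. By \eqref{eq:gam}, $\tau/\gamma_1=2v/m+1/2$ and $\tau m=2v\gamma_3+3\le4v/m+3$. Using the second inequality of \eqref{eq:mom},
\[
\frac{\Lambda}{F'A_0}\ge\frac J2+m-3-\frac{v(1-m)(2+m)}m\ge\frac12\,(J-4-m-2m^2).
\]
If $m\le3/4$, then \eqref{eq:gamlow} and the first inequality of \eqref{eq:mom} give $J_{j+1}/J_j\ge3/\{(j+1)m\}$. Hence $J\ge m+3/2+2+2>4+m+2m^2$. If $3/4\le m\le1$, then \eqref{eq:gamlow} and the third inequality of \eqref{eq:mom} give
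\[
J\ge m\bigl(1+2+\tfrac{12}5+\tfrac{72}{35}+\tfrac{48}{35}\bigr)>8m>4+m+2m^2 .
\]
In either case $\Lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
We use the elementary fact that multiplying a density by a nonincreasing function and renormalizing makes the distribution stochastically smaller. Let $k_r(s)$ be the density on $(0,r)$ whose survival function is $K(r,\cdot)$.

By \eqref{eq:g}, the conditional density of $S$ given $R=r$ is proportional to
\[
k_r(s)\,w\{\rho(r+s)\}\,w\{\rho(r-s)\}.
\]
The product of the last two factors decreases in $s$, because $\ell'<0$. For $\rho=0$ this product is replaced by $(r^2-s^2)^\kappa$, which also decreases. Hence $\pr_\rho(S>s\mid R=r)\le K(r,s)$. The function $w$ increases to a finite limit, by Lemma~\ref{lem:bessel} and \eqref{eq:wexp}. The bound is therefore approached as $\rho\to\infty$, which proves the equality in \eqref{eq:sandwich}.

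Now take $\rho=r$. By Lemma~\ref{lem:key}, the density of $S$ restricted to $(0,r)$ is $k_r$ times a nondecreasing function. Thus
\[
H(r,s)\ge\pr_r(S>s\mid S<r)\ge K(r,s).
\]

For every $x>0$, $k_x(s)$ is proportional to $e^{-s^2}$ times a function that decreases strictly on $(0,x)$ and vanishes beyond it. Hence $K(x,s)<H(\infty,s)$, and $H(r,s)\le\E_rK(R,s)<H(\infty,s)$. This completes \eqref{eq:sandwich}.

Given $R$, the true conditional survival function evaluated at $S$ is uniformly distributed, and it is at most $p_C\le p_B$. This proves conditional validity. Both rejection regions contain that of $p_\chi$, whose null probability tends to $\omega$ as $\rho\to\infty$, so both sizes equal $\omega$. Finally, by continuity and $p_B<p_\chi$, the set $\{p_B<\omega<p_\chi\}$ contains a nonempty open set. It has positive probability under every $\theta$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:expand}--\ref{thm:reg}}

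\begin{proof}[Proof of Theorem~\ref{thm:expand}]
Let $L=\log\rho$ and $G=\{|R-\rho|\le L,\ S\le L\}$. Since $|\,\|U\|-\rho\,|\le\|U-\E U\|$, and similarly for $V$, we have $\pr_\rho(G^c)=o(\rho^{-4})$.

By \eqref{eq:wexp}, uniformly for $|r-\rho|\le L$ and $0\le t\le L$,
\[
\Bigl(1-\frac{t^2}{r^2}\Bigr)^\kappa\,\frac{w\{\rho(r+t)\}\,w\{\rho(r-t)\}}{w(\rho r)^2}
=1-\frac{\kappa t^2}{r^2}+\frac{b\,(t^4/2-t^2)}{\rho^4}+o(\rho^{-4}).
\]
Multiply by $e^{-t^2}$, integrate and normalize. By \eqref{eq:g}, the function $Q_\rho(r,s)=\pr_\rho(S>s\mid R=r,\,S\le L)$ satisfies
\begin{equation}\label{eq:Q}
Q_\rho(r,s)=H(\infty,s)-r^{-2}Q_1(s)+\rho^{-4}Q_2(s)+o(\rho^{-4}),
\end{equation}
uniformly for $|r-\rho|\le L$ and $s\ge0$. Here $Q_2$ is a bounded function that depends only on $q$, and
\[
Q_1(s)=2\kappa\pi^{-1/2}\int_s^\infty(t^2-\tfrac12)e^{-t^2}\dd t=\kappa\pi^{-1/2}se^{-s^2}.
\]

Taylor expansion of the norm gives $\E_\rho R=\rho+\kappa/\rho+O(\rho^{-2})$ and $\mathrm{var}_\rho(R)\to1/2$. Hence
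\[
\E_\rho(R^{-2}\mid G)=\rho^{-2}+(\tfrac32-2\kappa)\rho^{-4}+o(\rho^{-4}),\qquad \tfrac32-2\kappa=\tfrac52-q .
\]
Averaging \eqref{eq:Q} over $R$ yields, uniformly in $s$,
\begin{equation}\label{eq:Hexp}
H(\rho,s)=H(\infty,s)-\{\rho^{-2}+(\tfrac52-q)\rho^{-4}\}Q_1(s)+\rho^{-4}Q_2(s)+o(\rho^{-4}).
\end{equation}
Since $Q_1(z/\sqrt2)=\kappa z\phi(z)$, this proves the first expansion.

Apply \eqref{eq:Hexp} with $r$ in place of $\rho$ and compare it with \eqref{eq:Q}. For $|r-\rho|\le L$,
\[
Q_\rho(r,s)=H(r,s)+(\tfrac52-q)\rho^{-4}Q_1(s)+o(\rho^{-4}).
\]
The bootstrap test rejects when $S\ge s_\omega(R)$, where $H\{r,s_\omega(r)\}=\omega$ and $s_\omega(r)\to z/\sqrt2$ as $r\to\infty$. Substituting $s=s_\omega(r)$ and averaging over $R$ proves the second expansion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $\Pi_j$ be the projection on $L_j$ and $\Delta_j$ the distance to $L_j$, so that $T=\min_j\Delta_j^2$. Label the subspaces so that $L_1$ has the largest codimension, say $c$. Let $\bar G$ be the survival function of $\chi^2_c$, and define $t_0$ by $\bar G(t_0)=\omega$. Under any null value $\vartheta$, $T$ has a continuous distribution with support $[0,\infty)$, and its upper $\omega$ quantile $t(\vartheta)$ is at most $t_0$. The test rejects when $T\ge t(\hat\theta)$.

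Choose a unit vector $e\in L_1$ that lies in no other $L_j$. Relabel so that $\mu=\min_{j>1}\Delta_j(e)>0$ is attained at $j=2$. Take $\theta=\lambda e$ and let $\lambda\to\infty$.

Suppose that $\Delta_1^2(Z)\ge t(\Pi_1Z)$ and that $\Delta_j^2(Z)>t_0$ for all $j>1$. Then the test rejects, whichever subspace is nearest to $Z$. As $\Delta_1^2(Z)\sim\chi^2_c$ is independent of $\Pi_1Z$,
\begin{equation}\label{eq:gainloss}
\pr_\theta(p_B\le\omega)\ge\omega+\E_\theta\,\delta(\Pi_1Z)-\exp\{-\lambda^2\mu^2/2+O(\lambda)\},
\end{equation}
where, for $\vartheta\in L_1$,
\[
\delta(\vartheta)=\bar G\{t(\vartheta)\}-\omega=\pr_\vartheta\{T\le t(\vartheta)<\Delta_1^2\}\ge0 .
\]

We claim that $\delta(\vartheta)\ge C^{-1}\exp[-\{\Delta_2(\vartheta)+C\}^2/2]$ for a constant $C$. If $t(\vartheta)\le t_0/2$, then $\delta(\vartheta)\ge\bar G(t_0/2)-\omega>0$, which suffices. For the other case, fix $a\in L_2$ with $\Delta_1(a)>2t_0^{1/2}$; this is possible because $L_2\not\subset L_1$. By the triangle inequality, one of the two points $\Pi_2\vartheta\pm a$ also has $\Delta_1>2t_0^{1/2}$. The ball of radius $(t_0/2)^{1/2}$ about that point lies in the event that defines $\delta(\vartheta)$, and its centre is within $\Delta_2(\vartheta)+\|a\|$ of $\vartheta$. The claim follows.

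Restrict $\Pi_1Z$ to the unit ball of $L_1$ centred at $\lambda e/(1+\mu^2)$. The claim then gives
\[
\E_\theta\,\delta(\Pi_1Z)\ge\exp\Bigl\{-\frac{\lambda^2(\mu^4+\mu^2)}{2(1+\mu^2)^2}+O(\lambda)\Bigr\}
=\exp\Bigl\{-\frac{\lambda^2\mu^2}{2(1+\mu^2)}+O(\lambda)\Bigr\}.
\]
For large $\lambda$, this exceeds the last term of \eqref{eq:gainloss}.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thm:valid} for $q\ge3$, from Theorem~\ref{thm:expand} for $q=2$, and from Theorem~\ref{thm:union} for $q=1$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Take any sequence $P_n\in\mathcal P_n$. The pair $(R_n,S_n)$ is a function of $\|Z_{1n}\|^2+\|Z_{2n}\|^2$ and $|Z_{1n}\T Z_{2n}|$. It is therefore unchanged by nonsingular linear transformations of the mediators and by rescaling of the outcome. We may thus assume that $\Sigma=I$ and $\sigma=1$.

Put $\theta_n=(\|\tilde X\|\alpha,\,n^{1/2}\beta)$ and $\rho_n=\|\theta_n\|/\sqrt2$. Under Condition~\ref{cond}, $\hat\Sigma\to I$ and $\hat\sigma\to1$ in probability, and
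\[
\|\tilde X\|(\hat\alpha-\alpha)=\sum_i\tilde X_ie_i/\|\tilde X\|,\qquad
n^{1/2}\hat\Sigma(\hat\beta-\beta)=n^{-1/2}\sum_ie_i\varepsilon_i+o_p(1).
\]
The two sums are uncorrelated, and Lyapunov's theorem shows that they converge jointly to $\N_{2q}(0,I)$. Consequently $(Z_{1n},Z_{2n})=\tilde\theta_n+\zeta_n$, where $\zeta_n\to\N_{2q}(0,I)$ in distribution and
\[
\tilde\theta_n=(\|\tilde X\|\hat\Sigma^{-1/2}\alpha,\ n^{1/2}\hat\Sigma^{1/2}\beta/\hat\sigma)=\theta_n+o_p(\|\theta_n\|).
\]
The random vector $\tilde\theta_n$ lies exactly in $\Theta_0$.

Every subsequence has a further subsequence along which either $\theta_n$ converges, or $\rho_n\to\infty$ and $\theta_n/\|\theta_n\|$ converges. In the first case, $(R_n,S_n)$ converges in distribution to $(R,S)$ under $\rho=\lim\rho_n$. In the second, $R_n/\rho_n\to1$ in probability, and $\tilde\theta_n\in\Theta_0$ gives $Z_{1n}\T Z_{2n}/\|\theta_n\|\to\N(0,1)$. Since $S_n=|Z_{1n}\T Z_{2n}|/(2R_n)$, we get $2S_n^2\to\chi^2_1$.

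By Proposition~\ref{prop}, $p_n$ converges in distribution to $p_B$ under $\rho$ in the first case, and to a uniform variable in the second. These limits have no atoms. Every finite $\rho$ is the limit along some sequence of null models, and $\pr_\rho(p_B\le\omega)\to\omega$ as $\rho\to\infty$. This proves the assertion for $p_n$. The same argument applies to $K(R_n,S_n)$, because $K(r,s)\to H(\infty,s)$ uniformly in $s$ as $r\to\infty$.

The subsequence argument also shows that
\[
\epsilon_n=\sup_{P\in\mathcal P_n}\,\sup_{s\ge0}\,\bigl|P(S_n>s)-H\{\rho_n(P),s\}\bigr|\to0 .
\]
With probability tending to one, $\hat\Sigma$ is nonsingular and $\hat\sigma>0$. The bootstrap model then belongs to $\mathcal P_n$, and its value of $\rho_n$ is $R_n$ by Proposition~\ref{prop}. Hence $|p_n^*-p_n|\le\epsilon_n$, which proves the assertion for $p_n^*$. Corollary~\ref{cor} and Theorem~\ref{thm:valid} identify the limit.
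\end{proof}

\begin{thebibliography}{99}
\bibitem[Andrews(2000)]{andrews2000} Andrews, D. W. K. (2000). Inconsistency of the bootstrap when a parameter is on the boundary of the parameter space. \emph{Econometrica} \textbf{68}, 399--405.
\bibitem[Baricz et al.(2011)]{bpv2011} Baricz, \'A., Ponnusamy, S. \& Vuorinen, M. (2011). Functional inequalities for modified Bessel functions. \emph{Expo. Math.} \textbf{29}, 399--414.
\bibitem[Bei \& Navjeevan(2026)]{bn2026} Bei, X. \& Navjeevan, M. (2026). Inference under first-order degeneracy. arXiv:2602.07377.
\bibitem[Beran(1988)]{beran1988} Beran, R. (1988). Prepivoting test statistics: a bootstrap view of asymptotic refinements. \emph{J. Am. Statist. Assoc.} \textbf{83}, 687--697.
\bibitem[Beran(1997)]{beran1997} Beran, R. (1997). Diagnosing bootstrap success. \emph{Ann. Inst. Statist. Math.} \textbf{49}, 1--24.
\bibitem[Drton(2009)]{drton2009} Drton, M. (2009). Likelihood ratio tests and singularities. \emph{Ann. Statist.} \textbf{37}, 979--1012.
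\bibitem[Drton \& Williams(2011)]{dw2011} Drton, M. \& Williams, B. (2011). Quantifying the failure of bootstrap likelihood ratio tests. \emph{Biometrika} \textbf{98}, 919--934.
\bibitem[Guggenberger et al.(2019)]{gkm2019} Guggenberger, P., Kleibergen, F. \& Mavroeidis, S. (2019). A more powerful subvector Anderson Rubin test in linear instrumental variables regression. \emph{Quant. Econ.} \textbf{10}, 487--526.
\bibitem[Hao \& Song(2023)]{hs2023} Hao, W. \& Song, P. X.-K. (2023). A simultaneous likelihood test for joint mediation effects of multiple mediators. \emph{Statist. Sinica} \textbf{33}.
\bibitem[He et al.(2024)]{hsx2024} He, Y., Song, P. X.-K. \& Xu, G. (2024). Adaptive bootstrap tests for composite null hypotheses in the mediation pathway analysis. \emph{J. R. Statist. Soc.} B \textbf{86}, 411--434.
\bibitem[Hillier et al.(2024)]{hvv2024} Hillier, G., van Garderen, K. J. \& van Giersbergen, N. (2024). Improved tests for mediation. Preprint.
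\bibitem[Miles \& Chambaz(2021)]{mc2021} Miles, C. H. \& Chambaz, A. (2021). Optimal tests of the composite null hypothesis arising in mediation analysis. arXiv:2107.07575.
\bibitem[Olver et al.(2010)]{nist} Olver, F. W. J., Lozier, D. W., Boisvert, R. F. \& Clark, C. W., eds. (2010). \emph{NIST Handbook of Mathematical Functions}. Cambridge University Press.
\bibitem[Preacher \& Hayes(2008)]{ph2008} Preacher, K. J. \& Hayes, A. F. (2008). Asymptotic and resampling strategies for assessing and comparing indirect effects in multiple mediator models. \emph{Behav. Res. Methods} \textbf{40}, 879--891.
\bibitem[Segura(2011)]{segura2011} Segura, J. (2011). Bounds for ratios of modified Bessel functions and associated Tur\'an-type inequalities. \emph{J. Math. Anal. Appl.} \textbf{374}, 516--528.
\bibitem[Stein(1956)]{stein1956} Stein, C. (1956). Inadmissibility of the usual estimator for the mean of a multivariate normal distribution. \emph{Proc. 3rd Berkeley Symp. Math. Statist. Prob.} \textbf{1}, 197--206.
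\bibitem[Stein(1981)]{stein1981} Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9}, 1135--1151.
\bibitem[VanderWeele \& Vansteelandt(2014)]{vv2014} VanderWeele, T. J. \& Vansteelandt, S. (2014). Mediation analysis with multiple mediators. \emph{Epidemiol. Methods} \textbf{2}, 95--115.
\end{thebibliography}

\end{document}
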